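\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{{\sc Definition}}
\newtheorem{remark}[thm]{{\sc Remark}}

\title[A short proof of the lifespan theorem]
{A short proof of the lifespan theorem for the homogeneous complex
Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rubinstein and Zelditch characterized the classical solvability of the Cauchy
problem for the homogeneous complex Monge--Amp\`ere equation (HCMA) by means of a
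Hamiltonian flow in complex time. They also proved that $C^3$ solutions are unique,
and that none exists for a dense set of data. We deduce these results from the
identity principle in one complex variable. One integral formula gives both
existence and uniqueness, and ill-posedness follows by adding a bump function to
the Hamiltonian. One regularity assertion in the original characterization is
false as stated. We give a counterexample and prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge1$.
The subject of this article is the initial value problem for geodesics of the
space
$$
\mathcal H_\omega=\{\vp\in C^\infty(M)\,:\,\omega_\vp:=\omega+\ii\ddbar\vp>0\},
$$
with the metric $\|\zeta\|^2_\vp=\int_M\zeta^2\omega_\vp^n$ of Mabuchi, Semmes,
and Donaldson \cite{M,S,D1}. Rubinstein and Zelditch determined when this problem
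has a classical solution and proved uniqueness \cite[Theorem 1.1]{RZ}. They went
on to show that it is ill-posed \cite[Theorem 1.5]{RZ}. We give short proofs of
both theorems, with a necessary correction to the first. No result of \cite{RZ}
is used.

\subsection{Solvability, uniqueness, and lifespan}

Let $S_T=[0,T]\times\RR$, $T>0$, with coordinate $\tau=s+\ii t$. For a function
$\vp$ on $S_T\times M$ put $\Omega_\vp=\pi_2^\star\omega+\ii\ddbar\vp$, where
$\pi_2$ is the projection to $M$. The Cauchy problem for the HCMA is
\begin{equation}\label{HCMA}
\begin{gathered}
\Omega_\vp^{n+1}=0,\qquad
\Omega_\vp|_{\{\tau\}\times M}>0\quad\text{for all }\tau,\\
\vp|_{s=0}=\vp_0,\qquad \del_s\vp|_{s=0}=\dot\vp_0,
\end{gathered}
\end{equation}
where $\vp_0$ and $\dot\vp_0$ are functions on $M$. As in \cite[\S2.1]{RZ},
nondegeneracy is understood on the slices $\{\tau\}\times M$. A \emph{solution}
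is a $\pi_2^\star\omega$-plurisubharmonic $C^1$ function for which the current
$\Omega_\vp$ is a continuous form on $S_T\times M$ and \eqref{HCMA} holds
pointwise. It is not assumed to be bounded or independent of $t$.

Throughout, $\omega_0:=\omega_{\vp_0}$ is a K\"ahler form of class $C^1$ and
$H:=\dot\vp_0\in C^3(M)$. Define the $C^1$ vector field $X$ by
$\iota_X\omega_0=\frac12dH$; the factor $\frac12$ matches the normalization
$\ii\ddbar$. Its flow $h_t$ preserves $\omega_0$ and $H$. A map defined on a strip
or a rectangle is called holomorphic if it is continuous, and holomorphic in the
interior.

\begin{definition}
The Cauchy data is \emph{$T$-good} if there is a map
$f:S_T\times M\to M$, $(\tau,z)\mapsto f_\tau(z)$, holomorphic in $\tau$ and
differentiable in $z$, with $f_{\ii t}=h_t$. The $f_\tau$ are the \emph{Moser
maps}. We say that they are \emph{$C^k$ diffeomorphisms} if $f$ is $C^k$ on
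$S_T\times M$ and $f_s$ has a $C^1$ inverse for each $s\in[0,T]$.
\end{definition}

Thus we read regularity of the Moser maps jointly in $(\tau,z)$. This is implicit
in \cite[\S2.2]{RZ}, where pull-backs by these maps are differentiated in $\tau$.

\begin{thm}\label{MainThm} {\rm (Lifespan and uniqueness)}
\begin{enumerate}
\item[(i)] If \eqref{HCMA} has a $C^3$ solution on $S_T\times M$, then the data is
$T$-good and the Moser maps are $C^1$ diffeomorphisms. The $C^3$ solution is
unique, and is given by
\begin{equation}\label{Formula}
\vp(s+\ii t,x)=\vp_0(x)+\int_0^s\dot\vp_0\big(f_\sigma^{-1}(x)\big)\,d\sigma .
\end{equation}
\item[(ii)] Conversely, if the data is $T$-good and the Moser maps are $C^1$
diffeomorphisms, then \eqref{Formula} is a solution of \eqref{HCMA}. It belongs to
$C^k(S_T\times M)$, $k\le\infty$, whenever $\vp_0$, $\dot\vp_0$, and $f$ are $C^k$.
\item[(iii)] If the data in {\rm(ii)} is smooth, then $f$ and $\vp$ are
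automatically smooth for $0\le s<T$.
\end{enumerate}
\end{thm}

The statement of \cite[Theorem 1.1]{RZ} claims one thing more, namely that the
solution in (ii) is $C^3$ even when $f$ is only $C^1$. We do not prove this claim,
because it is false.

\begin{prop}\label{CounterProp}
On an elliptic curve there are $\vp_0\in C^3$, $\dot\vp_0\in C^\infty$, and $T>0$
such that the data is $T$-good and the Moser maps are $C^1$ diffeomorphisms, but
\eqref{HCMA} has no $C^3$ solution for any positive time.
\end{prop}

The existence lemma behind that claim \cite[Lemma 2.6]{RZ} is stated for smoothly
invertible Moser maps. For those, (ii) gives a $C^3$ solution on the closed strip
under the obviously necessary condition $\vp_0\in C^3$. By (iii), the correction
also leaves the lifespan of smooth data \cite[Corollary 1.3]{RZ} unchanged. Write
$T^k_{\rm span}$ for the supremum of the $T$ for which \eqref{HCMA} has a $C^k$
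solution, with $\sup\emptyset=0$. Theorem \ref{MainThm} immediately gives:

\begin{cor}
For smooth data, $T^3_{\rm span}=T^\infty_{\rm span}$. This number is the supremum
of the $T$ for which the data is $T$-good and the Moser maps are $C^1$
diffeomorphisms. The supremum is the same if $C^1$ is replaced by $C^\infty$.
\end{cor}

The main simplification concerns uniqueness. The conservation law
$\dot\vp_s\circ f_s=\dot\vp_0$, of which \eqref{Formula} is the integral, is due
to Semmes and Donaldson \cite{S,D1} for solutions independent of $t$. The
difficulty is that this independence is not known in advance. In \cite{RZ},
building on Bedford--Burns \cite{BB}, it is first obtained for a short time from
a Poisson equation on each nontrivial leaf and Widder's representation of harmonic
functions on a strip. The conservation law then yields an a priori estimate that
allows the argument to be iterated. We use instead the complex derivative
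$\del_\tau\vp$. On each leaf it is holomorphic, and on the initial edge of the leaf
it is a real constant, so it equals that constant everywhere. The imaginary part
of this identity is independence of $t$, and the real part is the conservation
law.

The ingredients have earlier sources. The Monge--Amp\`ere foliation, and the
holomorphy of first derivatives of a potential along its leaves, go back to
Bedford--Kalka \cite{BK}; see also \cite{D2}. The construction in
\S\ref{MoserSec} is that of \cite{S,D1,RZ}, arranged so as not to depend on
uniqueness. For existence, \eqref{Formula} replaces the Green operator and the
$\ddbar$-lemma used in \cite{RZ}. Either approach needs
$(f_\tau^{-1})^\star\omega_0$ to be of type $(1,1)$, which is not checked there.
We check it by the Poisson bracket argument of Mour\~ao--Nunes
\cite[Theorem 4.1]{MN}, who, like Burns--Lupercio--Uribe \cite{BLU}, construct
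geodesics for real-analytic data and short time. Finally, uniqueness does require
some regularity: answering a question in \cite[\S5]{Da}, Xiao \cite{X} has found
distinct bounded weak geodesics with the same initial point and tangent.

\subsection{Ill-posedness}

The case $k=3$ of the next result is \cite[Theorem 1.5]{RZ}.

\begin{thm}\label{IllThm} {\rm (Ill-posedness)}
Let $\vp_0\in\mathcal H_\omega$ and $3\le k\le\infty$. The set of
$\dot\vp_0\in C^k(M)$ for which \eqref{HCMA} has no $C^3$ solution for any $T>0$
is dense in $C^k(M)$.
\end{thm}

That the problem need not be solvable was pointed out by Donaldson \cite{D1}. The
density proof in \cite{RZ} uses H\"ormander's $L^2$ estimates, leafwise
Dirichlet-to-Neumann operators, Paley--Wiener spaces, and the Hilbert transform,
along with a perturbation of the Hamiltonian near one orbit. We keep only the idea
of perturbing near one orbit. Two orbits that agree for a while and then separate
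cannot both extend holomorphically.

\subsection{Organization}
Parts (i) and (ii) of Theorem \ref{MainThm} are proved in Section \ref{MainSec},
and Theorem \ref{IllThm} in Section \ref{IllSec}. Section \ref{RegSec}, on which
these proofs do not depend, contains part (iii) and
Proposition \ref{CounterProp}.

\section{Solvability and uniqueness: Proof of Theorem \ref{MainThm} (i), (ii)}
\label{MainSec}

Let $R=[0,T]\times I$, where $I$ is an open interval containing $0$. For
Theorem~\ref{MainThm} one takes $I=\RR$. We use the identity principle in the
following form. It shows in particular that the Moser maps are determined by the
data.

\begin{lem}\label{IdLem}
Two holomorphic maps from $R$ to a complex manifold that agree on a segment of
$\{s=0\}$ are equal.
\end{lem}

\begin{proof}
Work in a chart, near an interior point of the segment. The difference of the maps
extends holomorphically across the segment by Schwarz reflection, so it vanishes
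near that point. The usual identity theorem finishes the proof.
\end{proof}

Since $\pi_2^\star\omega$ has no $d\tau$ or $d\bar\tau$ component and
$\del_t=\ii(\del_\tau-\del_{\bar\tau})$, every real $C^1$ function $\vp$
satisfies, in the sense of currents,
\begin{equation}\label{Contract}
\iota_{\del_\tau}\Omega_\vp=\ii\dbar(\del_\tau\vp),\qquad
\iota_{\del_t}\Omega_\vp=-2\operatorname{Re}\dbar(\del_\tau\vp).
\end{equation}

\subsection{From a solution to the Moser maps}\label{MoserSec}

\begin{lem}\label{MoserLem}
Let $\vp\in C^3(R\times M)$ satisfy \eqref{HCMA}. There is a $C^1$ map
$f:R\times M\to M$ such that $f_{\ii t}=h_t$, each $f_\tau$ is a $C^1$
diffeomorphism, and each curve $\tau\mapsto(\tau,f_\tau(z))$ is holomorphic and
tangent to $\ker\Omega_\vp$.
\end{lem}

\begin{proof}
By \eqref{HCMA}, the kernel of $\Omega=\Omega_\vp$ is a $C^1$ field of complex
lines transverse to the slices. Let $A$ and $B=JA$ be the lifts of $\del_s$ and
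$\del_t$ to it. As $\Omega$ is closed, $\mathcal L_A\Omega=0$, so
$$
\iota_{[A,B]}\Omega=\mathcal L_A\iota_B\Omega-\iota_B\mathcal L_A\Omega=0.
$$
But $[A,B]$ is tangent to the slices, so $[A,B]=0$. Since $M$ is compact, we may
define
$$
(\tau,f_\tau(z)):=\exp(sA)\exp(tB)(0,z),\qquad \tau=s+\ii t\in R.
$$
This map is $C^1$, and reversing the flows inverts $f_\tau$. The flows commute, so
its $s$- and $t$-derivatives are $A$ and $JA$. Hence it is holomorphic in $\tau$
and tangent to the kernel.

On $\{s=0\}$ we have $\del_\tau\vp=\frac12H$. So on the slice $\{\ii t\}\times M$
the form $\Omega$ restricts to $\omega_0$, and by \eqref{Contract}
$\iota_{\del_t}\Omega$ restricts to $-\frac12dH$. Thus $\iota_B\Omega=0$ gives
$B=\del_t+X$ there, that is, $f_{\ii t}=h_t$.
\end{proof}

\begin{remark}\label{ThinRem}
For a $C^3$ function with the given Cauchy data, positivity on the slices is
automatic over $R=[0,\delta]\times(-1,1)$ for small $\delta$, by compactness. Our
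two nonexistence results use only such a rectangle, so they hold with no
nondegeneracy condition.
\end{remark}

\subsection{From the Moser maps to a solution}

We now prove (ii). By Lemma~\ref{IdLem},
\begin{equation}\label{Group}
f_{\tau+\ii c}=f_\tau\circ h_c,\qquad c\in\RR,
\end{equation}
since the two sides agree when $s=0$. So every $f_\tau$ is a diffeomorphism. Put
$$
p(\tau,x):=f_\tau^{-1}(x)=h_{-t}\big(f_s^{-1}(x)\big),\qquad
\Theta:=p^\star\omega_0 .
$$
By the inverse function theorem $p$ is as regular as $f$. This gives the
regularity of the function $\vp$ defined by \eqref{Formula}, which clearly has the
required Cauchy data. The form $\Theta$ is continuous. It is closed as a current,
as one sees by approximating $p$ locally in $C^1$ by smooth maps. Also,
$\Theta^{n+1}=p^\star(\omega_0^{n+1})=0$. Thus (ii) follows from the next lemma.

\begin{lem}
The form $\Theta$ is a semipositive $(1,1)$-form, positive on the slices, and
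$\Omega_\vp=\Theta$.
\end{lem}

\begin{proof}
Let $\Pi$ be the Poisson bivector of $\omega_0$. The restriction
$\theta_\tau=(f_\tau^{-1})^\star\omega_0$ of $\Theta$ to a slice is nondegenerate,
with Poisson bivector $(f_\tau)_\star\Pi$. Fix $z$ and consider
$$
S_T\ni\tau\longmapsto\big((f_\tau)_\star\Pi_z\big)^{2,0}\in\Lambda^2T^{1,0}M .
$$
In holomorphic coordinates on the target, its fiber components are the brackets
$\sum_{a,b}\Pi^{ab}(z)\,\del_af^j_\tau(z)\,\del_bf^l_\tau(z)$. These are
holomorphic in $\tau$, because $\del_af_\tau^j(z)$ is a locally uniform limit of
difference quotients. They vanish for $s=0$, because $h_t$ preserves the
$(1,1)$-form $\omega_0$. By Lemma \ref{IdLem} they vanish identically. So the real
bivector $(f_\tau)_\star\Pi$ is of type $(1,1)$, and hence so is $\theta_\tau$.
Being nondegenerate, continuous in $\tau$, and positive at $\tau=0$, the form
$\theta_\tau$ is always positive. The kernel of $dp$ is the tangent line of a
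holomorphic curve $\tau\mapsto(\tau,f_\tau(z))$. It is a complex complement to the
slice and lies in $\ker\Theta$. This proves the first assertion.

Next, $dp(\del_t)=-X\circ p$, while \eqref{Formula} gives $\del_t\vp=0$ and
$\del_s\vp=H\circ p$. Hence, by \eqref{Contract},
$$
\iota_{\del_t}\Theta=-p^\star(\iota_X\omega_0)=-\tfrac12\,d(\del_s\vp)
=\iota_{\del_t}\Omega_\vp .
$$
So the closed $(1,1)$-current $\Theta-\Omega_\vp$ is annihilated by
$\iota_{\del_t}$ and, by type, also by $\iota_{\del_s}$. By Cartan's formula it is
invariant under $\del_s$ and $\del_t$, and is therefore pulled back from $M$.
Its restriction to the slice over $\tau$ is
$\theta_\tau-\omega_{\vp(\tau,\cdot)}$, which is weakly continuous in
$\tau\in S_T$ and vanishes at $\tau=0$. Thus $\Theta=\Omega_\vp$.
\end{proof}

\subsection{The conservation law and uniqueness}

\begin{lem}\label{UniqueLem}
In the situation of Lemma \ref{MoserLem}, $\vp$ is given by \eqref{Formula}.
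\end{lem}

\begin{proof}
By \eqref{Contract}, $\dbar(\del_\tau\vp)$ vanishes on $\ker\Omega_\vp$. Hence, for
each $z$, the function $\tau\mapsto(\del_\tau\vp)(\tau,f_\tau(z))$ is holomorphic.
At $\tau=\ii t$ it equals $\frac12H(h_t(z))=\frac12H(z)$. By Lemma \ref{IdLem},
$$
(\del_s\vp-\ii\del_t\vp)(\tau,f_\tau(z))=H(z)\qquad\text{on }R\times M.
$$
Since $H$ is real and $f_\tau$ is bijective, $\del_t\vp=0$ and
$\del_s\vp(s,\cdot)=H\circ f_s^{-1}$. Now integrate in $s$.
\end{proof}

As $f$ is determined by the data, Lemmas \ref{MoserLem} and \ref{UniqueLem} prove
Theorem \ref{MainThm} (i).

\section{Ill-posedness: Proof of Theorem \ref{IllThm}}\label{IllSec}

Call $H\in C^k(M)$ solvable if the data $(\vp_0,H)$ has a $C^3$ solution for some
$T>0$. Nonconstant functions are dense, so it suffices to approximate a
nonconstant solvable $H$ by functions that are not solvable.

Choose $z$ with $dH(z)\ne0$, and $t_0\in(0,1)$ with $w:=h_{t_0}(z)\ne z$. Choose
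$\chi\in C^\infty(M)$ that vanishes near $z$ and has $\chi(w)=1$. Suppose that
$\tilde H=H+\epsilon\chi$ is solvable, and let $\tilde h_t$ be its flow. Since
$\tilde H=H$ near $z$, we have $\tilde h_t(z)=h_t(z)$ for small $|t|$. By
Lemma~\ref{MoserLem}, both orbits extend holomorphically to a rectangle
$[0,\delta]\times(-1,1)$. By Lemma \ref{IdLem} the extensions coincide, so
$\tilde h_{t_0}(z)=w$. Each flow preserves its own Hamiltonian, whence
$$
H(w)+\epsilon=\tilde H(w)=\tilde H(z)=H(z)=H(w).
$$
Thus $H+\epsilon\chi$ is not solvable for any $\epsilon\ne0$. \qed

\section{Regularity of the solution}\label{RegSec}

\subsection{Smooth data}

We use the two-constants theorem \cite[\S4.3]{Ra}. Let $D$ be a disc or a
half-disc, and let $E\subset\del D$ be an open arc with harmonic measure
$\mu(\tau)$. If $g$ is holomorphic on $D$ and continuous on $\overline D$, with
$|g|\le a$ on $D$ and $|g|\le b$ on $E$, then $|g|\le a^{1-\mu}b^{\mu}$ on $D$.

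\begin{proof}[Proof of Theorem \ref{MainThm} (iii)]
Fix $z_0\in M$. Let $G$ be the set of $s\in[0,T)$ such that all $z$-derivatives of
$f$ exist and are continuous on some neighborhood of $(s,z_0)$ in $S_T\times M$.
It is open in $[0,T)$. Suppose that its complement is nonempty, with least element
$s_1$, and let $D=\{|\tau-s_1|<r,\ s>0\}$ with $r$ small.

There are a coordinate neighborhood $U$ of $z_0$ and an open arc $E\subset\del D$
such that $f(\overline D\times U)$ lies in one holomorphic chart and each
$z$-derivative of $f$ is bounded on $E\times U$. Indeed, if $s_1=0$ we take for $E$
the diameter, where $f_{\ii t}=h_t$ is smooth. Otherwise we take a short arc about
the point $s_1-r\in G$.

Let $\chi\in C_c^\infty(U)$ equal $1$ near $z_0$, and let $g(\tau,\xi)$ be the
Fourier transform in $z$ of a component of $\chi f_\tau$. It is bounded,
continuous for $\tau\in\overline D$, and holomorphic for $\tau\in D$. For every
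$m$ it is $O((1+|\xi|)^{-m})$, uniformly on $E$. Therefore
$$
|g(\tau,\xi)|\le C_m(1+|\xi|)^{-m\mu(\tau)}\qquad\text{for every }m.
$$
Near $s_1$ the function $\mu$ has a positive lower bound. Fourier inversion now
gives $s_1\in G$, a contradiction. So $G=[0,T)$ for every $z_0$.

By \eqref{Group} and the Cauchy--Riemann equations, the components of $f$ satisfy
$\del_tf^j=Xf^j$ and $\del_sf^j=-\ii Xf^j$. These equations express all
derivatives of $f$ through its $z$-derivatives, so $f$ is smooth near
$\{s<T,\ t=0\}$. By \eqref{Group} it is smooth for all $s<T$, and by
\eqref{Formula} so is $\vp$.
\end{proof}

\subsection{Loss of a derivative for $C^3$ data}

The example is a flat analogue of the torus-invariant data of \cite[\S4]{RZ}.

\begin{proof}[Proof of Proposition \ref{CounterProp}]
Let $M=\CC/2\pi(\ZZ+\ii\ZZ)$, with $z=x+\ii y$ and $\omega=dx\wedge dy$. Take
$$
\vp_0=\epsilon|\sin x|^{7/2}\in C^3(M),\qquad H=2\sin x .
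$$
Then $\omega_0=\rho\,dx\wedge dy$ with $\rho=1+\frac12\vp_0''$. For small
$\epsilon>0$ the function $\rho$ is positive and $C^1$, but it is not $C^2$ near
$x=0$. With $a(x)=\cos x/\rho(x)$ we have
$$
X=-a(x)\,\del_y,\qquad f_\tau(z)=z-\tau a(x).
$$
If $T\max|a'|<1$, the data is $T$-good and the Moser maps are $C^1$
diffeomorphisms.

Suppose that $\vp$ is a $C^3$ solution for some positive time. Fix a small $s>0$
and put $b(x)=x-sa(x)$. By Lemma \ref{UniqueLem},
$\del_s\vp(s,\cdot)=2\sin\circ\, b^{-1}$. Hence
$b^{-1}=\arcsin\big(\frac12\del_s\vp(s,\cdot)\big)$ near $b(0)$, and this function
is $C^2$ with nonzero derivative. It follows that $b$, $a$, and $\rho$ are $C^2$
near $0$, a contradiction.
\end{proof}

\end{document}
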